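\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\sg}{\mathcal S(G)}
\newcommand{\sig}{\mathcal S'(G)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Bessel kernels of complex order and Littlewood--Paley theory
on Lie groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted estimates of Furioli, Melzi and
Veneruso for the kernel of $m(t\LL)$, where $\LL$ is any sub-Laplacian on a
Lie group of polynomial growth, and we deduce their Littlewood--Paley
theorem. The multiplier is written as an integral of complex powers of
$1+\lambda$. The kernels of these powers are estimated directly from the
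Gaussian bounds for the heat kernel at real times.
\end{abstract}

\section{Introduction}

Let $\LL$ be the positive Laplacian on $\R^d$ and let
$1=\varphi(\lambda)+\sum_{j\geq0}\psi(4^{-j}\lambda)$ be a smooth dyadic
partition of unity on $[0,\infty)$. The Littlewood--Paley theorem (see
\cite{St}) asserts that
\[
\|u\|_p\sim\|\varphi(\LL)u\|_p+
\Big\|\Big(\sum_{j=0}^\infty|\psi(4^{-j}\LL)u|^2\Big)^{\frac12}\Big\|_p,
\qquad 1<p<\infty .
\]
Behind it are bounds for the kernels of $\psi(t\LL)$ which are uniform in the
scale $t$. In $\R^d$, and on stratified groups \cite{FS}, dilations reduce
everything to $t=1$. For a sub-Laplacian on a general Lie group of polynomial
growth there is no such reduction. The main result of Furioli, Melzi and
Veneruso \cite[Proposition 6]{FMV} supplies the missing bounds, in the form
of weighted $L^p$ estimates for the kernel of $m(t\LL)$ and for its
derivatives. Their proof uses the finite propagation speed of the wave
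equation and a lemma on band-limited approximation. It cuts the group into
annuli, the heat kernel into two parts for each annulus, and the multiplier
into dyadic pieces. Their Littlewood--Paley theorem \cite[Theorem 10]{FMV}
relies in addition on the multiplier theorem of Alexopoulos \cite{A}.

Three methods are in common use for kernel estimates of this kind. The wave
equation method goes back to Cheeger, Gromov and Taylor \cite{CGT};
Kerkyacharian and Petrushev \cite[Section 3]{KP} give an efficient pointwise
version, after deriving finite propagation speed from the Gaussian bounds. A
second method (\cite{DOS}, \cite[Section 3]{CKP}) requires that the Gaussian
bounds first be extended to complex times. The third, due to Dixmier \cite{D}
and Hulanicki \cite{Hu}, expands $m(\LL)$ in the exponentials $e^{ikT}$ of an
auxiliary operator such as $T=e^{-\LL}$, and estimates these exponentials in
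weighted norms; see Hebisch \cite{He} and, for groups of polynomial growth,
Martini \cite{Ma}. In each case the multiplier is expanded in operators whose
localization needs an argument of its own.

We expand it instead in the operators $(1+t\LL)^{-z}$, whose kernels are
explicit averages of the heat kernel $p_t$:
\[
B_z=\frac1{\Gamma(z)}\int_0^\infty s^{z-1}e^{-s}p_{st}\,ds .
\]
Fix a large $\operatorname{Re}z$, and let $\xi=\operatorname{Im}z$ and
$r=|x|/\sqrt t$. Taking absolute values under the integral shows that
$B_z(x)$, suitably normalized, is $O(e^{2|\xi|-\varepsilon r})$. The
Cauchy--Schwarz inequality shows that it is $O(1)$. So only frequencies
$|\xi|\gtrsim r$ contribute at the point $x$, and a smooth multiplier has
little mass at those frequencies. This is the whole proof of
Proposition~\ref{main}, which contains \cite[Proposition 6]{FMV} in full. It
uses no wave equation, no complex time, no approximation lemma and no
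weighted convolution algebra, and neither the group nor the multiplier is
decomposed. We then obtain the Littlewood--Paley decomposition
(Proposition~\ref{dec}) and the Littlewood--Paley theorem (Theorem~\ref{LP})
without appeal to \cite{A}.

The closest earlier argument is the third one above. We take from it, in the
form used in \cite{He}, the idea of playing a uniform $L^2$ bound against an
exponentially large bound which carries exponential decay in space. Writing
a multiplier in terms of imaginary powers is the Mellin transform method of
Cowling \cite{Co} and Meda \cite{Me}; see also \cite{SW}, where imaginary
powers are estimated through the wave equation. Bounding a kernel by
factoring it through $L^2$ is standard (see e.g.\ \cite[Section 2]{KP}). What
is new, to our knowledge, is the observation that for complex powers of
$1+t\LL$ the trivial bound from Euler's integral is already enough. We claim
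no novelty for the statements.

\section{Notation and preliminaries}

The facts on groups and heat kernels quoted in this section can be found in
\cite{VSC}; they are also the starting point of \cite{FMV}. We write
$\N=\{0,1,\dots\}$, $\R_+=(0,\infty)$ and $\frac1p+\frac1{p'}=1$. The positive
constants $C,c$ may change from line to line. They may depend on the group,
on the vector fields and on the parameters fixed in a statement, but never on
the scale $t$.

Let $G$ be a connected Lie group of polynomial volume growth, with identity
$e$. It is unimodular; $dx$ denotes a Haar measure, $\|\cdot\|_p$ the norm of
$L^p(G)$, and $f*g(x)=\int_Gf(y)g(y^{-1}x)\,dy$. Let $X_1,\dots,X_k$ be
left-invariant vector fields which generate the Lie algebra. For a word
$I=(i_1,\dots,i_\beta)$ in $\{1,\dots,k\}$, possibly empty, set $|I|=\beta$
and $X^I=X_{i_1}\cdots X_{i_\beta}$. Derivatives are taken in the sense of
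distributions, and $X^I(f*g)=f*X^Ig$.

The control distance $|x|$ from $e$ to $x$ is the infimum of those $\ell$ for
which an absolutely continuous path $\gamma:[0,\ell]\to G$ joins $e$ to $x$
with $\dot\gamma=\sum_i a_iX_i(\gamma)$ and $\sum_i a_i^2\leq1$. It satisfies
$|x^{-1}|=|x|$ and $|xy|\leq|x|+|y|$. Let $V(r)$ be the measure of
$\{|x|<r\}$. There are $d,D\in\N$ with $V(r)\sim r^d$ for $r\leq1$ and
$V(r)\sim r^D$ for $r\geq1$. Setting $Q=\max\{d,D\}$, we get
\begin{equation}\label{doub}
V(\sigma r)\leq C(1+\sigma)^QV(r),\qquad \sigma,r>0.
\end{equation}
Consequently
\begin{equation}\label{int}
\big\|(1+|\cdot|/\sqrt t\,)^{-Q-1}\big\|_p\leq CV(\sqrt t)^{\frac1p},
\qquad t>0,\ 1\leq p\leq\infty .
\end{equation}
Indeed the function is at most $1$, and its integral is
$(Q+1)\int_0^\infty V(\sigma\sqrt t)(1+\sigma)^{-Q-2}d\sigma$.

The Schwartz space $\sg$ is the Fr\'echet space of smooth functions for which
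all the seminorms $\|f\|_{\alpha,I}=\|(1+|\cdot|)^\alpha X^If\|_\infty$,
$\alpha\in\N$, are finite. Its dual is $\sig$.

The sub-Laplacian $\LL=-\sum_iX_i^2$ is nonnegative and self-adjoint on
$\{f\in L^2:\LL f\in L^2\}$. If $m$ is a bounded Borel function, the kernel
of $m(\LL)$ is the distribution $M$ such that $m(\LL)f=f*M$ for all test
functions $f$. For $m\in C^n(\R_+)$, $n\geq1$, let
\[
\|m\|_{(n)}=\max_{0\leq l\leq n}\ \sup_{\lambda>0}\,
(1+\lambda)^n|m^{(l)}(\lambda)| .
\]
When this is finite we set $m(0)=m(0+)$; the value at $0$ matters only if $G$
is compact.

The kernels $p_t$ of $e^{-t\LL}$ are smooth and positive, have integral $1$,
and satisfy $p_t(x^{-1})=p_t(x)$ and $p_s*p_t=p_{s+t}$. They obey the
Gaussian bounds
\begin{align}
p_t(x)&\leq CV(\sqrt t)^{-1}e^{-c|x|^2/t}, && t>0,\label{g1}\\
|X^Ip_t(x)|&\leq Ct^{-\frac{d+|I|}2}e^{-c|x|^2/t}, && 0<t\leq1.\label{g2}
\end{align}
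To treat the two cases together, we call $t>0$ \emph{admissible} for $I$ if
$I$ is empty or $t\leq1$, and we put
\[
A_I(t)=t^{-\frac{|I|}2}V(\sqrt t)^{-1}.
\]

\begin{lem}\label{heat}
Fix $I$. For all admissible $t$, all $s>0$ and all $x\in G$,
\[
|X^Ip_{st}(x)|\leq CA_I(t)\big(1+s^{-\frac{Q+|I|}2}\big)e^{-c|x|^2/(st)} .
\]
\end{lem}

\begin{proof}
If $I$ is empty, use \eqref{g1} and \eqref{doub}. Otherwise $t\leq1$, and
$A_I(t)\sim t^{-(d+|I|)/2}\geq1$. For $st\leq1$ use \eqref{g2}. For $st>1$
write $X^Ip_{st}(x)=\int_Gp_{st-1/2}(y)\,(X^Ip_{1/2})(y^{-1}x)\,dy$. One of
$|y|$ and $|y^{-1}x|$ is at least $|x|/2$. We bound the corresponding factor
by \eqref{g1} or \eqref{g2} and integrate the other, which gives
$Ce^{-c|x|^2/(st)}$.
\end{proof}

In Section~\ref{secLP}, and only there, we also need the Calder\'on--Zygmund
theorem on spaces of homogeneous type (\cite{CW}; see \cite{GLY} for
vector-valued kernels), in the following special case.

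\begin{theo}\label{CZ}
Let $H$ be a finite-dimensional Hilbert space, and let $K\in L^1(G;H)$ be
continuous with $K(x^{-1})=K(x)$. Assume that
$\|f*K\|_{L^2(G;H)}\leq\kappa\|f\|_2$ for all $f\in L^2(G)$ and that
\[
\int_{|x|\geq2|y|}\|K(xy)-K(x)\|_H\,dx\leq\kappa,\qquad y\in G .
\]
Then $\|f*K\|_{L^p(G;H)}\leq C_p\kappa\|f\|_p$ for $1<p<\infty$, with $C_p$
independent of $H$ and $K$.
\end{theo}

\section{Bessel kernels and weighted estimates}

Given $t>0$ and $\operatorname{Re}z>0$, define
\begin{equation}\label{bes}
B_z=\frac1{\Gamma(z)}\int_0^\infty s^{z-1}e^{-s}p_{st}\,ds ;
\end{equation}
we omit $t$ from the notation. The integral converges in $L^1(G)$, and by
Euler's integral for $\Gamma$ it is the kernel of $(1+t\LL)^{-z}$. Thus
\begin{equation}\label{alg}
B_z*B_w=B_{z+w},\qquad B_z(x^{-1})=B_z(x),\qquad \overline{B_z}=B_{\bar z}.
\end{equation}

\begin{lem}\label{key}
Fix $I$ and an integer $\nu>\frac{Q+|I|}2$. There are $C,\varepsilon>0$ such
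that, for all admissible $t$ and all $\xi\in\R$, the function
$X^IB_{2\nu+i\xi}$ is continuous and
\[
|X^IB_{2\nu+i\xi}(x)|\leq
CA_I(t)\min\big\{1,\ e^{2|\xi|-\varepsilon|x|/\sqrt t}\big\},\qquad x\in G .
\]
\end{lem}

\begin{proof}
Put $r=|x|/\sqrt t$ and $\varepsilon=\sqrt{2c}$, with $c$ as in
Lemma~\ref{heat}, so that $\frac s2+\frac{cr^2}s\geq\varepsilon r$ for all
$s>0$. If $\operatorname{Re}z\in\{\nu,2\nu\}$, then Lemma~\ref{heat} gives
\begin{equation}\label{triv}
|X^IB_z(x)|\leq\frac{CA_I(t)e^{-\varepsilon r}}{|\Gamma(z)|}
\int_0^\infty s^{\operatorname{Re}z-1}\big(1+s^{-\frac{Q+|I|}2}\big)
e^{-\frac s2}\,ds
\leq\frac{CA_I(t)e^{-\varepsilon r}}{|\Gamma(z)|}.
\end{equation}
The same majorant justifies applying $X^I$ under the integral in \eqref{bes},
and shows that $X^IB_z$ is continuous. Since
\[
|\Gamma(2\nu+i\xi)|\geq|\Gamma(1+i\xi)|
=\Big(\frac{\pi\xi}{\sinh\pi\xi}\Big)^{\frac12}\geq e^{-2|\xi|},
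\]
the exponential bound follows.

All this applies to the empty word too, so that $B_z$ is continuous and
square integrable for these $z$. By \eqref{alg}, \eqref{triv} and
\eqref{int},
\begin{gather*}
\|B_{\nu+i\xi}\|_2^2=B_{\nu+i\xi}*B_{\nu-i\xi}(e)=B_{2\nu}(e)
\leq CV(\sqrt t)^{-1},\\
\|X^IB_\nu\|_2\leq CA_I(t)V(\sqrt t)^{\frac12}.
\end{gather*}
Hence $X^IB_{2\nu+i\xi}=B_{\nu+i\xi}*X^IB_\nu$ is bounded by $CA_I(t)$, by the
Cauchy--Schwarz inequality.
\end{proof}

We come to the main result. Estimates \eqref{m1} and \eqref{m2} below are
\cite[Proposition 6]{FMV}.

\begin{prop}\label{main}
Fix $\alpha\in\N$ and a word $I$, and let $N=\alpha+Q+1$. There are $C>0$ and
an integer $n\geq1$ with the following property. If $m\in C^n(\R_+)$,
$\|m\|_{(n)}<\infty$, and $M_t$ is the kernel of $m(t\LL)$, then for
admissible $t$ the function $X^IM_t$ is continuous and
\begin{equation}\label{m0}
|X^IM_t(x)|\leq CA_I(t)\big(1+|x|/\sqrt t\,\big)^{-N}\|m\|_{(n)},
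\qquad x\in G.
\end{equation}
Moreover, for every $p\in[1,\infty]$,
\begin{align}
\|(1+|\cdot|)^\alpha M_t\|_p&\leq
C(1+\sqrt t)^\alpha V(\sqrt t)^{-\frac1{p'}}\|m\|_{(n)}, && t>0,\label{m1}\\
\|(1+|\cdot|)^\alpha X^IM_t\|_p&\leq
Ct^{-(\frac d{2p'}+\frac{|I|}2)}\|m\|_{(n)}, && 0<t\leq1.\label{m2}
\end{align}
\end{prop}

\begin{proof}
Take $\nu$ as in Lemma~\ref{key} and $n=2\nu+N+3$. We may assume that
$\|m\|_{(n)}\leq1$.

\smallskip
\textbf{Step 1.}\quad We express $M_t$ through the kernels $B_z$. Let
$h(v)=e^{2\nu v}m(e^v-1)$ for $v>0$. Then $h^{(j)}(v)$ is a linear combination
of the terms $e^{(2\nu+l)v}m^{(l)}(e^v-1)$ with $l\leq j$, so
\[
|h^{(j)}(v)|\leq Ce^{-v},\qquad v>0,\ 0\leq j\leq N+2 .
\]
In particular $h,\dots,h^{(N+1)}$ have limits at $0$. Continue $h$ to
$v\leq0$ by its Taylor polynomial of degree $N+1$, multiplied by a fixed test
function equal to $1$ near $0$. Now $h\in C^{N+1}(\R)$ and
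$\|h^{(j)}\|_{L^1(\R)}\leq C$ for $j\leq N+1$. By Fourier inversion,
$h(v)=\int_\R a(\xi)e^{-i\xi v}d\xi$ with $|a(\xi)|\leq C(1+|\xi|)^{-N-1}$. At
$v=\log(1+\lambda)$ this reads
\[
m(\lambda)=\int_\R a(\xi)(1+\lambda)^{-2\nu-i\xi}\,d\xi,\qquad\lambda\geq0 .
\]
The spectral theorem and Fubini's theorem then give
\begin{equation}\label{rep}
M_t=\int_\R a(\xi)B_{2\nu+i\xi}\,d\xi,\qquad
X^IM_t=\int_\R a(\xi)X^IB_{2\nu+i\xi}\,d\xi .
\end{equation}
Both integrals converge absolutely and uniformly on $G$, by Lemma~\ref{key}
for the empty word and for $I$. So they define continuous functions.

\smallskip
\textbf{Step 2.}\quad We estimate \eqref{rep}. Put $r=|x|/\sqrt t$. Use the
exponential bound of Lemma~\ref{key} for $|\xi|\leq\varepsilon r/4$ and the
uniform bound for the other $\xi$:
\[
|X^IM_t(x)|\leq CA_I(t)\Big(e^{-\varepsilon r/2}
+\int_{|\xi|>\varepsilon r/4}\frac{d\xi}{(1+|\xi|)^{N+1}}\Big)
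\leq CA_I(t)(1+r)^{-N}.
\]
This is \eqref{m0}. Since $1+|x|\leq(1+\sqrt t)(1+r)$, it follows from
\eqref{int} that
\[
\|(1+|\cdot|)^\alpha X^IM_t\|_p\leq
C(1+\sqrt t)^\alpha\,t^{-\frac{|I|}2}V(\sqrt t)^{-\frac1{p'}}
\]
for admissible $t$. For $t\leq1$ we have $V(\sqrt t)\sim t^{d/2}$, and we get
\eqref{m2}. The same $\nu$ and $n$ serve for the empty word, for which every
$t$ is admissible, and we get \eqref{m1}.
\end{proof}

\noindent\emph{Remark:}\quad The least possible $\nu$ shows that
$n=2Q+|I|+\alpha+6$ is sufficient. As in \cite{FMV}, no attempt is made to
optimize this number.

\begin{coro}\label{schw}
If $m\in\mathcal S(\R)$, then the kernel $M$ of $m(\LL)$ belongs to $\sg$ and
satisfies $M(x^{-1})=M(x)$.
\end{coro}

\begin{proof}
By \eqref{m0}, every $X^IM$ is continuous and rapidly decreasing. The $X^I$
span the left-invariant differential operators, so $M$ is smooth. The
symmetry follows from \eqref{alg} and \eqref{rep}.
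\end{proof}

\section{Littlewood--Paley decomposition}\label{secLP}

The passage from kernel estimates to Littlewood--Paley theory is classical;
we include it for completeness. Let $\varphi$ be smooth and non-increasing on
$[0,\infty)$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[1,\infty)$. Put
\[
\psi(\lambda)=\varphi(\lambda/4)-\varphi(\lambda),\qquad
S_0=\varphi(\LL),\qquad \Delta_j=\psi(4^{-j}\LL),\quad j\in\N .
\]
Then $\psi$ is supported in $[\frac14,4]$. From
$1+|x|\leq(1+|y|)(1+|y^{-1}x|)$ we get
\begin{equation}\label{semi}
\|f*M\|_{\alpha,I}\leq
\|f\|_{\alpha,\emptyset}\,\|(1+|\cdot|)^\alpha X^IM\|_1,\qquad f,M\in\sg .
\end{equation}
By Corollary~\ref{schw}, the operators $S_0$ and $\Delta_j$ are therefore
continuous on $\sg$, and they are symmetric for the bilinear pairing. They
extend to $\sig$ by transposition.

\begin{prop}\label{dec}
The identity $u=S_0u+\sum_{j\geq0}\Delta_ju$ holds in $\sg$ for $u\in\sg$,
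and in $\sig$ for $u\in\sig$.
\end{prop}

\begin{proof}
Let $u\in\sg$ and fix $\alpha$ and $I$. As in \cite{FMV}, we move a power of
$\LL$ onto $u$. With $l=|I|+1$ and
$\psi_l(\lambda)=\lambda^{-l}\psi(\lambda)$ we have
$\Delta_ju=4^{-jl}\psi_l(4^{-j}\LL)\LL^lu$. By \eqref{semi} and \eqref{m2},
\[
\|\Delta_ju\|_{\alpha,I}\leq C4^{-jl}2^{j|I|}\|\LL^lu\|_{\alpha,\emptyset}.
\]
So the series converges in $\sg$. Its partial sums $\varphi(4^{-J}\LL)u$ tend
to $u$ in $L^2(G)$, which identifies the limit. The statement for $\sig$
follows by transposition.
\end{proof}

\begin{theo}\label{LP}
Let $1<p<\infty$. For $u\in\sig$ put
$g(u)=\big(\sum_{j\geq0}|\Delta_ju|^2\big)^{1/2}$. Then $u$ belongs to
$L^p(G)$ exactly when both $S_0u$ and $g(u)$ do. In that case
\[
C_p^{-1}\|u\|_p\leq\|S_0u\|_p+\|g(u)\|_p\leq C_p\|u\|_p ,
\]
with $C_p$ independent of $u$.
\end{theo}

\begin{proof}
Fix $\eta\in C_c^\infty(\R_+)$ and let $K_j$, $j\in\N$, be the kernel of
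$\eta(4^{-j}\LL)$. By \eqref{m0} with $\alpha=1$, and by \eqref{int},
\[
\|X_iK_j\|_1\leq C2^j,\qquad \int_G|x|\,|K_j(x)|\,dx\leq C2^{-j}.
\]
Let $y\neq e$. Integrating along the paths which define $|y|$, and using the
right invariance of $dx$, we get
\[
\int_G|K_j(xy)-K_j(x)|\,dx\leq|y|\sum_{i=1}^k\|X_iK_j\|_1\leq C2^j|y| .
\]
If $|x|\geq2|y|$ then $|xy|\geq|y|$, so we also have
\[
\int_{|x|\geq2|y|}|K_j(xy)-K_j(x)|\,dx\leq2\int_{|x|\geq|y|}|K_j(x)|\,dx
\leq C(2^j|y|)^{-1}.
\]
Now $\sum_j\min\{2^j|y|,(2^j|y|)^{-1}\}\leq4$, and
$\sum_j|\eta(4^{-j}\lambda)|^2\leq C$ for $\lambda\geq0$. Hence
$K=(K_0,\dots,K_J)$, with values in $\mathbb C^{J+1}$, satisfies the
hypotheses of Theorem~\ref{CZ} uniformly in $J$. Letting $J\to\infty$, we
obtain
\begin{equation}\label{sq}
\Big\|\Big(\sum_{j=0}^\infty|f*K_j|^2\Big)^{\frac12}\Big\|_q\leq C_q\|f\|_q,
\qquad 1<q<\infty .
\end{equation}
The kernel of $S_0$ is integrable, so the choice $\eta=\psi$ proves the
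right-hand inequality for $u\in L^p(G)$.

Conversely, let $u\in\sig$ with $S_0u,\,g(u)\in L^p(G)$. Choose $\eta=1$ on
$[\frac14,4]$, so that $\Delta_jf=\Delta_j(f*K_j)$ for $f\in\sg$. By
Proposition~\ref{dec}, the Cauchy--Schwarz and H\"older inequalities, and
\eqref{sq} with $q=p'$,
\[
|\pair uf|=\Big|\pair{S_0u}f+\sum_{j=0}^\infty\pair{\Delta_ju}{f*K_j}\Big|
\leq\big(\|S_0u\|_p+C\|g(u)\|_p\big)\|f\|_{p'} .
\]
As $\sg$ is dense in $L^{p'}(G)$, we conclude that $u\in L^p(G)$ and that the
left-hand inequality holds.
\end{proof}

\end{document}
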